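# The end point of the critical line of the Ising antiferromagnet in an imaginary magnetic field

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the square-lattice Ising antiferromagnet with coupling $F<0$ in the imaginary field $i\theta/2$. The boundary between its paramagnetic and Néel phases ends at $F=0$, $\theta=\pi$, and its shape there has been known only from numerical estimates. For small $\delta=\pi-\theta$ we prove that correlations decay exponentially if $|F|\le\delta^{4/9}|\ln\delta|^{-1/2}$, and that there is Néel order if $|F|\ge\delta^{4/9}|\ln\delta|^{4/3}$. The crossover exponent is therefore exactly $9/4$, to be compared with the numerical value $2.0(4)$ and the mean-field value $1/2$. In the ordered region, the staggered magnetization equals the Lee–Yang value up to a vanishing relative error. The proof treats the real vertex representation as a perturbed monomer–dimer model and reaches the thermodynamic limit by repeated doubling of a finite torus.

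## I. Introduction

A topological $\theta$ term makes Boltzmann weights complex. This disables both Monte Carlo sampling and most probabilistic tools of rigorous statistical mechanics. A standard test case is the square-lattice antiferromagnet

$$
\mathcal Z=\sum_{\{s\}}\exp\Big(F\sum_{\langle x,y\rangle}s_xs_y+\frac{i\theta}{2}\sum_xs_x\Big),\qquad F<0,\quad 0\le\theta\le\pi. \tag{1}
$$

At $\theta=\pi$ it is exactly solvable [2,3] and ordered for every $F<0$, with staggered magnetization

$$
M=(1-\cosh^{-4}2F)^{-1/8}. \tag{2}
$$

For $0<\theta<\pi$, a critical line $F_c(\theta)$ was estimated from partition function zeros [5] and from cumulants [7]. Krčmár, Gendiar and Šamaj [1] mapped (1) onto a vertex model with real weights and computed the line accurately by tensor renormalization. Near its end point one writes $|F_c|\sim(\pi-\theta)^{1/\phi}$. Mean-field theory gives $\phi=1/2$ [6], while Nishiyama's transfer-matrix data give $\phi=2.0(4)$ [8]. Recent rigorous work concerns real fields [9] or weak spin-flip-symmetric interactions [10]. We know of no earlier proof that the line reaches $F=0$, nor of an exact value of $\phi$.

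Our aim is to supply both. Put $t=\tanh|F|$, $\delta=\pi-\theta$ and $\Lambda=\ln(1/\delta)$. A *dyadic* number is a power of two, at least $8$. Let $\langle\cdot\rangle_L$ be the average on the $L\times L$ torus with $L$ dyadic, and let $m_s=L^{-2}\sum_x(-1)^{x_1+x_2}s_x$.

**Theorem.** *There are constants $\delta_0,c,C>0$ such that the following holds for $0<\delta\le\delta_0$.*

*(a) If $|F|\ge\delta^{4/9}\Lambda^{4/3}$, then, uniformly in $F$,*

$$
\lim_{L\to\infty}\langle m_s^2\rangle_L=M^2\,[1+O(\Lambda^{-5/8})]. \tag{3}
$$

*(b) If $0<|F|\le\delta^{4/9}\Lambda^{-1/2}$, put $\xi=\max\{1,(t/\delta^2)^{2/7}\}$. For all large $L$,*

$$
|\langle s_xs_y\rangle_L-\langle s_x\rangle_L\langle s_y\rangle_L|\le Ct^{-1}e^{-c|x-y|/\xi}. \tag{4}
$$

*In particular, $\langle m_s^2\rangle_L\to0$.*

The order therefore sets in between these two thresholds, and

$$
|F_c(\theta)|=(\pi-\theta)^{4/9+o(1)},\qquad \phi=9/4 .
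$$

The exponent has a simple heuristic origin. Near the end point, the vertex model describes dimers perturbed by monomers of activity $z\simeq\delta/2\sqrt t$ and by trivalent vertices of weight $-t$. The monomer correlation decays as $r^{-1/2}$ [11,12], so monomers generate a length $z^{-4/7}$. Trivalent vertices generate a length $1/t$. The two compete, as in the double sine-Gordon model [13], when $\delta\sim t^{9/4}$. The value $9/4$ is also the sum of the magnetization exponent $-1/4$ and the susceptibility exponent $5/2$, which Matveev and Shrock [4] inferred from series at $\theta=\pi$.

Section II recalls the mapping and the solvable case. Section III presents two tools that tolerate negative weights. The monomer–dimer estimates are derived in Sec. IV, with one computation deferred to the Appendix. Parts (a) and (b) are proved in Secs. V and VI, and Sec. VII concludes. Constants $c,C>0$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

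## II. Recapitulation of the vertex mapping and of the case $\theta=\pi$

### A. Vertex weights

The identity $e^{Fss'}=\cosh F\sum_{\sigma=0,1}(-i\sqrt t\,s)^\sigma(-i\sqrt t\,s')^\sigma$ assigns an occupation number to each edge. Summing over spins gives the model of Ref. [1]. After removing a factor $2\sqrt t\sin(\theta/2)$ per site, vertices with $0,\dots,4$ occupied edges have the weights

$$
w=(z,\,1,\,-zt,\,-t,\,zt^2),\qquad z=\cot(\theta/2)/\sqrt t. \tag{5}
$$

For any real weights of this symmetric type, the row transfer matrix $T_m$ is real and symmetric. On the $m\times n$ torus, for either parity of $m$ and $n$,

$$
Z_{m,n}(w)=\operatorname{Tr}T_m^{\,n}=\operatorname{Tr}T_n^{\,m}. \tag{6}
$$

A spin $s_x$ is inserted by acting on the edge above $x$ with the matrix $\Sigma=\begin{pmatrix}0&i/\sqrt t\\-i\sqrt t&0\end{pmatrix}$, whose norm is $t^{-1/2}$.

### B. The solvable case

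Let $z=0$, let $m$ be even, and let $T_m^+$ belong to the weights $(0,1,0,t,0)$. Let $\nu$ be the number of occupied vertical edges in even columns minus that in odd columns. Counting degrees along a row gives $T_m=i^\nu T_m^+i^\nu$. Hence $T_m$ is similar to $(-1)^\nu T_m^+$, and the parity of $\nu$ is conserved.

In the spin basis, $T_m^+$ is similar to $(1-t^2)^{m/2}\prod_j\sigma_j^z\,e^{|F|H_z}e^{\tilde FH_x}$. Here $H_z=\sum\sigma^z_j\sigma^z_{j+1}$, $H_x=\sum\sigma_j^x$ and $\sinh2|F|\sinh2\tilde F=1$. Its square is proportional to $e^{|F|H_z}e^{-\tilde FH_x}e^{|F|H_z}e^{\tilde FH_x}$. In the fermionic treatment [14], each pair $(k,-k)$ contributes a unimodular $2\times2$ block with half-trace $\cosh4F+2\sin^2k$. The eigenvalues therefore have the moduli

$$
(1-t^2)^{m/2}\exp\Big(\tfrac12\sum_k\pm\gamma_k\Big),\qquad \sinh^2\gamma_k=\sinh^22F+\sin^2k, \tag{7}
$$

with an even number of minus signs. The momenta are antiperiodic for even $\nu$ and periodic for odd $\nu$.

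Put $p(t)=\frac12\ln(1-t^2)+\frac1{4\pi}\int_0^{2\pi}\gamma_k\,dk$. The function $\gamma$ is analytic for $|\operatorname{Im}k|\le t$, with $\int|\gamma''|\le C$ on the boundary lines. Its Fourier coefficients are thus $O(j^{-2}e^{-tj})$, and the sums $\sum_k\gamma_k$ differ from the corresponding integrals by $O(m^{-1}e^{-tm})$. Also $\gamma_k\ge c(t+|\sin k|)$. For even $m,n$ with $1/4\le m/n\le4$ and for $0\le t<1$, this gives

$$
|\ln Z_{m,n}(0,1,0,\pm t,0)-mn\,p(t)-\ln2|\le Ce^{-ctm}. \tag{8}
$$

The function $p$ is nondecreasing because the weights $(0,1,0,t,0)$ are nonnegative. Differentiating (7) gives

$$
0\le p'(t)\le Ct\ln(1/t),\qquad t\le1/2. \tag{9}
$$

For large $tm$, the two eigenvalues of largest modulus lie in different parity sectors. They are positive for $T_m^+$ by the Perron–Frobenius theorem, so *they have opposite signs for $T_m$*.

Finally, we use the result of McCoy and Wu [3] (see also Sec. 4 of Ref. [4]): in infinite volume at $\theta=\pi$, $(-1)^r\langle s_0s_{(r,0)}\rangle\to M^2$ as $r\to\infty$. Note that $M^2\asymp t^{-1/2}$.

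## III. Analytical methods

### A. Chessboard norm

Tile a torus by $k$ congruent rectangular blocks, with an even number in each direction. Assign to each block a real tensor $A_b$, indexed by its outgoing edges. A network that is mirror symmetric about lines between blocks is a sum of squares. The chessboard estimate [15] therefore gives

$$
|Z(A_1,\dots,A_k)|\le\prod_b\|A_b\|, \tag{10}
$$

where $\|A\|^k$ is the partition function of the torus filled with reflected copies of $A$. Expanding $\|A+A'\|^k$ shows that $\|\cdot\|$ is a seminorm.

For one-site blocks we write $\|w\|_{m,n}=Z_{m,n}(w)^{1/mn}$. By (6) and the monotonicity of Schatten norms, it is nonincreasing in the even numbers $m$ and $n$. Trivially, $\|w\|_{m,n}\le4\max_j|w_j|$.

### B. Doubling of the torus

Let $m,n$ be even. Order the eigenvalues $\lambda_i$ of $T_m$ by decreasing modulus, and put

$$
r_i=\frac{\lambda_i^n}{Z_{m,n}},\qquad \eta(m,n)=-\ln\sum_ir_i^2=2\ln Z_{m,n}-\ln Z_{m,2n}\ge0 .
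$$

Since $Z_{m,n}=Z_{n,m}$,

$$
\eta(4\ell,\ell)=2\eta(2\ell,\ell)-2\eta(\ell,2\ell)+\eta(2\ell,2\ell). \tag{11}
$$

The idea of the first lemma, squaring purities in two directions, is one we recall from recent work on the spin-one chain [16]. The second lemma adapts it to two phases by using tori of odd length.

**Lemma 1.** *If $\eta(2\ell,\ell)\le10^{-2}$, then $\eta(L,L)\le Ce^{-cL/\ell}$ for $L=2\ell,4\ell,8\ell,\dots$*

*Proof.* We have $r_0\ge e^{-\eta}$, so $\sum_{i\ge1}r_i/r_0\le e^\eta-1$. Hence $\eta(m,2n)\le3\eta(m,n)^2$ whenever $\eta(m,n)\le0.1$. With $u_\ell=\eta(2\ell,\ell)$ we obtain $\eta(2\ell,2\ell)\le3u_\ell^2$. Then (11) gives $\eta(4\ell,\ell)\le3u_\ell$, and so $u_{2\ell}\le27u_\ell^2$. Iterate. ∎

Put $\Delta(m,n)=1-2r_1$ if $\lambda_0\lambda_1<0$, and $\Delta(m,n)=1$ otherwise. Let $\Delta_\ell=\Delta(\ell,\ell)+\Delta(2\ell,\ell)$.

**Lemma 2.** *There is an absolute constant $\Delta_*>0$ such that $\Delta_\ell\le\Delta_*$ implies $\Delta_L\le e^{-L/\ell}$ for $L=\ell,2\ell,4\ell,\dots$*

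*Proof.* Define $\rho=\sum_{i\ge2}r_i$ and

$$
\omega(m,n)=\frac{Z_{m,n+1}}{Z_{m,n}^{1+1/n}}=\sum_i\operatorname{sgn}(\lambda_i)\,r_i^{1+1/n}.
$$

By (6), $\omega\ge0$. When the signs are opposite, $\Delta=r_0-r_1+\rho$. We need four facts.

(i) If $\Delta=\Delta(m,n)$ is small, then $\omega$, $|\eta-\ln2|$ and $\Delta(m,2n)$ are $O(\Delta)$, and $\rho(m,2n)=O(\Delta^2)$. This follows directly from the definitions.

(ii) $\Delta\le C(\omega+\rho)$. For equal signs, $\omega+\rho\ge r_0^{3/2}$ with $r_0\ge(1-\rho)/2$. For opposite signs, $r_0^{1/n}(r_0-r_1)\le\omega+\rho$.

(iii) $\Delta\le C\epsilon$, where $\epsilon=\omega+|\eta-\ln2|$. Indeed, $r_0\ge\sum r_i^2\ge\frac12-C\epsilon$ and $\omega\ge r_0^{1/n}(2r_0-1)$, so $r_0=\frac12+O(\epsilon)$. Then $r_1(1-r_0)\ge\sum r_i^2-r_0^2$ gives $\rho=O(\epsilon)$, and (ii) applies.

(iv) $\omega(2m,n)\le\omega(m,n)^2e^{2\eta(n,m)}$. This holds because $Z_{2m,n+1}\le Z_{m,n+1}^2$ by (6), while $Z_{2m,n}=Z_{m,n}^2e^{-\eta(n,m)}$.

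Now let $\Delta_\ell$ be small. By (i), $\Delta(\ell,2\ell)$ and $\Delta(2\ell,2\ell)$ are $O(\Delta_\ell)$. By (11), $\eta(4\ell,\ell)=\ln2+O(\Delta_\ell)$. By (iv), $\omega(4\ell,\ell)$, $\omega(2\ell,2\ell)$ and $\omega(4\ell,2\ell)$ are $O(\Delta_\ell^2)$. Thus (iii) gives $\Delta(4\ell,\ell)=O(\Delta_\ell)$, and (i) makes $\rho(2\ell,2\ell)$ and $\rho(4\ell,2\ell)$ of order $\Delta_\ell^2$. Finally, (ii) yields $\Delta_{2\ell}\le C\Delta_\ell^2$. Iterate. ∎

Spin correlations are controlled through

$$
\langle s_0s_x\rangle_{m,n}=Z_{m,n}^{-1}\operatorname{Tr}\big(\Sigma_0T_m^{x_2}\Sigma_{x_1}T_m^{n-x_2}\big). \tag{12}
$$

By Hölder's inequality, discarding eigenvalues of total weight $\sum r_i=\rho$ changes (12) by at most $2t^{-1}\rho^{|x_2|/n}$. Here $|x_2|$ is the distance on the cycle.

## IV. Results for the monomer–dimer model

The weights $(z,1,0,0,0)$ describe dimers with monomers of activity $z$. We work on the $2\ell\times\ell$ torus $\mathbb T_\ell$, with $\ell$ dyadic and partition function $D_\ell(z)$. Known results give a decay rate of order $z$ [17], whereas we need the scale $z^{4/7}$.

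### A. Coulomb gas and free energy

Let $G(S)$ be the number of dimer coverings of $\mathbb T_\ell\setminus S$ divided by $D_\ell(0)$, and let $\chi_\ell=\sum_{\{x,y\}}G(\{x,y\})$. Superimpose coverings of $\mathbb T_\ell\setminus S$ and of $\mathbb T_\ell$, and exchange them along the path starting at a fixed $x\in S$. This injection gives $G(S)\le\sum_yG(\{x,y\})\,G(S\setminus\{x,y\})$. Therefore

$$
G(S)\le\sum_{\text{pairings}}\prod G(\{x,y\}),\qquad D_\ell(z)\le D_\ell(0)\,e^{z^2\chi_\ell}. \tag{13}
$$

Tile $\mathbb T_\ell$ by $2L\times L$ blocks, with $L\le\ell/2$ dyadic. By (10), monotonicity of the norm, (8) and (13), changing the activity from $z$ to $z'$ in $k$ blocks multiplies $D_\ell(z)$ by at most

$$
\big[D_L(z')e^{-2L^2p(0)}\big]^k\le\big(Ce^{z'^2\chi_L}\big)^k. \tag{14}
$$

Label the diagonals by $d=x_1+x_2$ modulo $\ell$. In the coordinates $u=(x_1-d/2)/2\ell$ and $\tau=d/4\ell$, the torus becomes $\mathbb T=\mathbb R^2/\Gamma$. The lattice $\Gamma$ is generated by $(1,0)$ and $(-\frac14,\frac14)$. If $j$ dimers join the diagonals $d$ and $d+1$, define the flux there as $Q=(-1)^d(j-\ell)$. It jumps by $q=+1$ at a monomer on an odd diagonal, and by $q=-1$ on an even one.

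A configuration of the limiting Coulomb gas consists of $n$ positive and $n$ negative charges $q_i$ at points $x_i\in\mathbb T$, together with a vector $P\in\sum q_ix_i+\Gamma$. Its weight is $\zeta^{2n}W/(n!)^2$, where

$$
W=\exp\Big[-\sum_{i<j}q_iq_j\Phi(x_i-x_j)-2\pi|P|^2\Big],\qquad \Phi(x)=4\pi\sum_{\mathbf k\ne0}\frac{e^{i\mathbf k\cdot x}}{|\mathbf k|^2}. \tag{15}
$$

The sum runs over the wave vectors of $\mathbb T$, so $\Phi+\frac12\ln|x|$ is smooth near $0$. The flux $Q(\tau)$ is the integer step function with jumps $q_i$ at $\tau_i$ and mean $\bar Q=-4P_\tau$.

**Lemma 3.** *There are $\kappa_\ell\asymp\ell^{-1/4}$ and $c_0>0$ with the following property. Let $2n$ monomers converge, as $\ell\to\infty$, to points with distinct nonzero $\tau_i$. The part of $\kappa_\ell^{-2n}G(S)$ with given flux $Q(0)$ converges to $c_0\sum_PW$, summed over the $P$ with that flux. It is dominated by a summable function of $Q(0)$, uniformly when the $\tau_i$ are separated by a fixed distance.*

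The proof is in the Appendix.

Put $K=\ell/L$. Pairs of sites whose diagonals are at distance at most $L$ lie in $O(K^3)$ pairs of blocks. Each pair of blocks contributes at most $C\chi_L$ to $\chi_\ell$, by (14) with $z=0$ and $z'=\chi_L^{-1/2}$. By Lemma 3, the remaining pairs contribute at most $C_K\ell^{7/2}$. Thus $\chi_\ell\le CK^3\chi_{\ell/K}+C_K\ell^{7/2}$. Fixing $K$ large and using induction gives

$$
\chi_\ell\le C\ell^{7/2}. \tag{16}
$$

There are two consequences. First, use (13) on a torus of side $L\asymp\min(z^{-4/7},m,n)$, or the trivial bound on the norm if this side is bounded. For all $z\ge0$ and even $m,n$,

$$
\|(z,1,0,0,0)\|_{m,n}\le e^{p(0)}\big[1+Cz^{8/7}+C\min(m,n)^{-2}\big]. \tag{17}
$$

Second, suppose that $4\ell^2\kappa_\ell z\to\zeta$. Then *the monomers and the flux converge in law to the gas (15)*. Indeed, (13) and (16) control large $n$. They also show that, at fixed $n$, configurations with two monomers on diagonals at distance at most $\ell/K$ have relative weight $O(K^{-1/2})$. This follows from the block count if the two are paired in (13), and from translation invariance if they are not. Lemma 3 covers all other configurations.

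### B. Screening

**Proposition 4.** *Fix $\eta_0>0$. For every $z>0$ there is a dyadic $\ell\asymp\max(1,z^{-4/7})$ for which the monomer–dimer model satisfies $\eta(2\ell,\ell)\le\eta_0$. The implied constants depend only on $\eta_0$.*

*Proof. Step 1: winding cycles.* Superimpose two independent configurations on $\mathbb T_\ell$. The result consists of common monomers, doubled edges, paths and cycles. Each path or cycle $\gamma$ can be shared between the two configurations in two ways, labeled $\sigma_\gamma=\pm1$. Given the superposition, these signs are independent and uniform.

A path or contractible cycle lifts to two disjoint copies in the double cover, which is the $2\ell\times2\ell$ torus. It is then the projection of exactly two matchings of the cover, with the same weight as before. Consequently

$$
e^{-\eta(2\ell,\ell)}\ge\operatorname{Prob}(\text{no noncontractible cycle}). \tag{18}
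$$

Suppose $z\ge z_0>0$. Explore a component by revealing partners alternately in the two configurations. On any subgraph, a given site is a monomer with probability at least $z^2/(z^2+4)$. A noncontractible cycle therefore has probability at most $2\ell^2[4/(z_0^2+4)]^{\ell-1}$, and a bounded $\ell$ suffices. It remains to treat $z\to0$.

Let $v_\gamma(\tau)$ be the net number of crossings of the level $\tau$ by $\gamma$. It counts the lifts of that level between the two ends of the lifted curve, so we may orient $\gamma$ to make $v_\gamma\ge0$. It is constant for a cycle and varies by at most one for a path. The two fluxes satisfy

$$
Q(\tau)-Q'(\tau)=\sum_\gamma\sigma_\gamma v_\gamma(\tau). \tag{19}
$$

Reversing $\sigma_\gamma$ changes the monomers only at the ends of $\gamma$. Every noncontractible cycle has $v_\gamma\neq0$ for at least one of the two families of diagonals, and a reflection exchanges the families.

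Let $4\ell^2\kappa_\ell z\to\zeta$. Since $Q(0)-Q'(0)$ is tight, so is $\sum v_\gamma(0)^2$, by the Paley–Zygmund inequality. Hence the monomers, the fluxes, the ends of the paths and the nonzero crossing numbers converge jointly along a subsequence. The description above, including (19), then holds for two independent copies of the gas (15).

In the rest of this proof, $\langle\cdot\rangle$ and $\|\cdot\|_k$ denote expectations and $L^k$ norms for this gas. Fix smooth probability densities $g_1,g_2$ supported on disjoint closed arcs of the $\tau$ circle, and put $Q_a=\int g_aQ\,d\tau$. By charge symmetry $\langle Q_a\rangle=0$. Then (19) gives

$$
2\langle Q_1Q_2\rangle=\mathbb E\sum_\gamma\Big(\int g_1v_\gamma\Big)\Big(\int g_2v_\gamma\Big)\ge\operatorname{Prob}(\text{some cycle has }v_\gamma\ne0). \tag{20}
$$

It suffices to prove that $\langle Q_1Q_2\rangle\to0$ as $\zeta\to\infty$. For then we fix $\zeta_0$ large and choose $\ell$ with $4\ell^2\kappa_\ell z\in[\zeta_0,C\zeta_0]$. The proposition follows from (18) and (20) by passing to subsequences.

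*Step 2: bounds uniform in $\zeta$.* Put $\hat q(\mathbf k)=\sum q_ie^{i\mathbf k\cdot x_i}$. We have the Gaussian domination [18]

$$
\|\hat q(\mathbf k)\|_4\le C|\mathbf k|,\qquad \|\bar Q\|_4\le C. \tag{21}
$$

To see this, note that $W$ contains the factor $\exp[-4\pi|\hat q(\mathbf k)|^2/|\mathbf k|^2-2\pi|P|^2]$. Shift its argument $(\hat q,P)$ by a vector $y$ and Fourier transform it, using Poisson summation in $P$. At fixed $n$, the total weight becomes a positive superposition of phases in $y$, multiplied by integrals

$$
\int U(x)\,\overline{U(x')}\,\exp\sum_{i,j}\Phi^*(x_i-x'_j)\;dx\,dx'.
$$

Here $x$ and $x'$ list the positive and negative charges, and $\Phi^*$ is $\Phi$ without the modes $\pm\mathbf k$. These integrals are nonnegative by the Schur product theorem, because $\Phi^*$ is positive definite and bounded below. The total weight is thus largest at $y=0$. This bounds the Laplace transform of $(\hat q,P)$ by a Gaussian one and proves (21). In particular, $\|Q_2\|_4\le C$.

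Put $\varepsilon=\zeta^{-4/7}$, and let $\Xi(\zeta)=\lim D_\ell(z)/D_\ell(0)$. By (17), $\ln\Xi\le C\varepsilon^{-2}$. For a lower bound, place one charge of each sign uniformly in each of $n\asymp r^{-2}$ disjoint squares of side $r$. The mean interaction between different squares vanishes, so Jensen's inequality gives $\Xi\ge c(c\zeta^2r^{7/2})^n$. Taking $r=C\varepsilon$ shows that $\ln\Xi\asymp\varepsilon^{-2}$.

Since $\ln\Xi$ is convex in $\ln\zeta$, the mean density of charges satisfies $\mathcal N\asymp\varepsilon^{-2}$. Since $\langle2^{2n}\rangle=\Xi(2\zeta)/\Xi(\zeta)$, we also have $\|n\|_k\le C_k\varepsilon^{-2}$. Moreover, (14) and (16) bound the number $n_r$ of charges in a disc of radius $r\le\varepsilon$:

$$
\big\langle[2(\varepsilon/r)^{7/4}]^{n_r}\big\rangle\le C. \tag{22}
$$

The random signs give two further estimates. Each path carries two monomers, so

$$
\operatorname{Var}\sum_if(x_i)\le C\mathcal N\|f\|_\infty^2. \tag{23}
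$$

Next, let $I$ be a fixed closed arc disjoint from the support of $g_2$. Suppose that $O$ depends only on the charges with $\tau_i\in I$, and changes by at most $\lambda$ when one charge is added. In

$$
\langle OQ_2\rangle=\mathbb E\sum_\gamma\sigma_\gamma O\int g_2v_\gamma ,
$$

only paths with an end in $I$ and with $\int g_2v_\gamma>0$ contribute. For these, the mean of $v_\gamma$ satisfies $\bar v_\gamma\ge c$, and so $\int g_2v_\gamma\le\bar v_\gamma+1\le C\bar v_\gamma^2$. As $\mathbb E\sum\bar v_\gamma^2=2\langle\bar Q^2\rangle$, we conclude that

$$
|\langle OQ_2\rangle|\le C\lambda. \tag{24}
$$

*Step 3: force balance.* The following argument is in the spirit of the sum rules for conducting fluids [19]. Put $J=-\pi^{-1}\partial_\tau\Phi$. From (15),

$$
\partial_{\tau_i}\ln W=\pi q_i\Big[\bar Q+\sum_{j\ne i}q_jJ(x_i-x_j)\Big].
$$

The field $\bar Q+\sum_jq_jJ(x-x_j)$, integrated over $u$, equals $Q(\tau)$.

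Let $\psi$ be a smooth cutoff with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set $h=\ln^2\varepsilon$, $R=h^{-3}$ and $r=\varepsilon^{3/2}$. Define

$$
J^>=J\,\psi(|x|/R),\qquad J^<=J-J^>,\qquad \varphi_i=g_1(\tau_i)\prod_{j\ne i}\psi(|x_i-x_j|/r),
$$

$$
\mathcal E(x)=\bar Q+\sum_jq_jJ^>(x-x_j),\qquad O=\frac1{\mathcal N}\sum_i\Big[\varphi_i\sum_{j\ne i}q_jJ^<(x_i-x_j)+\frac{q_i}{\pi}\partial_{\tau_i}\varphi_i\Big].
$$

Moving a charge within the support of $g_1$ leaves $Q_2$ unchanged. Integration by parts in each $\tau_i$ therefore gives

$$
\langle Q_2O\rangle+\Big\langle Q_2\,\frac1{\mathcal N}\sum_i\varphi_i\mathcal E(x_i)\Big\rangle=0. \tag{25}
$$

Consider the first term. For small $R$, $O$ depends only on the set $S$ of charges in an arc $I$ as in (24). Call $S$ regular if no disc of radius $\varepsilon$ contains more than $h$ of its points. By (22), irregular sets have probability smaller than any power of $\varepsilon$.

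On regular sets, each bracket in $O$ is at most $Ch(r^{-1}+R\varepsilon^{-2})$, since $|J|\le C/|x|$. An added charge creates one bracket and alters $\varphi_i$ in at most $h$ others. It changes the remaining brackets by a total of at most $Ch(r^{-1}+R\varepsilon^{-2})$. Thus $O$ changes by at most

$$
\lambda=Ch^2(\varepsilon^{1/2}+R)\to0 .
$$

Let $\tilde O(S)$ be the minimum of $O(S')+\lambda|S\setminus S'|$ over regular $S'\subset S$. It agrees with $O$ on regular sets and has Lipschitz constant $\lambda$ everywhere. Both functions are bounded by $\varepsilon^{-C}(1+|S|)^2$. Applying (24) to $\tilde O$ shows that $\langle Q_2O\rangle\to0$.

Consider the second term. Let $X$ count the charges with a neighbor within distance $2r$. By (22), $\langle X\rangle\le Cr^{-2}(r/\varepsilon)^{7/2}=C\varepsilon^{-5/4}$. Interpolating with $\|X\|_3\le C\varepsilon^{-2}$ gives $\|X\|_2\le C\varepsilon^{-2+3/16}$. Together with (23), this yields

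$$
\Big\|\frac1{\mathcal N}\sum_i\varphi_ie^{i\mathbf k\cdot x_i}-\int g_1e^{i\mathbf k\cdot x}dx\Big\|_2\le C\varepsilon^{3/16}
$$

uniformly in $\mathbf k$. By (21), the $L^4$ norms of the Fourier coefficients of $\mathcal E$ sum to at most $R^{-C}$. So the second term of (25) is $\langle Q_2\int g_1\mathcal E\,dx\rangle+o(1)$.

Finally, $\int g_1\mathcal E\,dx$ differs from $Q_1$ by $\sum_jq_jf(x_j)$, where $f$ is a convolution of $g_1$ with $J^<$. Since $\int|J^<|\le CR$, this difference has $L^2$ norm $O(R)$ by (21). Equation (25) now reads $\langle Q_1Q_2\rangle=o(1)$. ∎

## V. Results for the Néel phase

Under the hypothesis of part (a),

$$
\delta\le Ct^{9/4}\Lambda^{-3},\qquad \ln(1/t)\le\Lambda .
$$

### A. A bound for complex fields

Put $w^+(z)=(z,1,zt,t,zt^2)$ and $z_1=t^{7/4}\Lambda^{-1/8}$. Let $K=tL\ge1$, and let $m,n\in[L,4L]$ be even. We claim that

$$
\|w^+(z_1)\|_{m,n}\le e^{p(t)}(1+Ct^2). \tag{26}
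$$

For $t\ge1/4$ this follows from (8) and the triangle inequality. For $t<1/4$, write

$$
w^+(z_1)=\frac1\Lambda\,(\Lambda z_1,1,0,0,0)+\Big(1-\frac1\Lambda\Big)\Big(0,1,0,\frac{t}{1-1/\Lambda},0\Big)+O(z_1t).
$$

Apply (17) to the first term, using $\Lambda^{-1}(\Lambda z_1)^{8/7}=t^2$ and $p(0)\le p(t)$. Apply (8) and (9) to the second, using $\Lambda^{-1}t^2\ln(1/t)\le t^2$. The last term is $O(t^2)$. This proves (26).

Since $w^+$ is affine in $z$, convexity improves (26) to $\|w^+(z_1/K^2)\|_{m,n}\le e^{p(t)}(1+CL^{-2})$. These nonnegative weights dominate (5) entrywise, even for complex, site-dependent activities with $|z_x|\le z_1/K^2$. Allowing a complex $\theta_x$ at each site of (1), we obtain

$$
|\mathcal Z(\{\theta_x\})|\le C|\mathcal Z(\pi)|\quad\text{if}\quad|\theta_x-\pi|\le\delta_L:=c\,t^{9/4}\Lambda^{-1/8}K^{-2}. \tag{27}
$$

The prefactor $\prod_x\sin(\theta_x/2)$ is bounded here because $L\delta_L\le1$.

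### B. Two leading eigenvalues

Choose a dyadic $\ell$ with $K_0\le t\ell<2K_0$, where $K_0$ is a large constant. Then $\delta/\delta_\ell\to0$ as $\delta\to0$. Take $m\in\{\ell,2\ell\}$ and $n\in\{\ell,2\ell,3\ell\}$. By (27), the Schwarz lemma and (8), $Z_{m,n}e^{-mnp(t)}$ is as close to $2$ as we wish, throughout the interval of fields $[\theta,\pi]$. For this we first fix $K_0$ large and then $\delta_0$ small.

At length $\ell$ we therefore have $\sum r_i^2\approx\frac12$ and $\sum r_i^3\approx\frac14$. Hence $\sum r_i(r_i-\frac12)^2\approx0$, so exactly two of the $r_i$ are close to $\frac12$. The corresponding eigenvalues stay separated from zero and from the rest of the spectrum along the interval. Their signs are opposite at $\pi$, and hence also at $\theta$. Lemma 2 now gives $\Delta_L\le e^{-ctL}$ for all dyadic $L\ge\ell$, at both fields.

### C. The order parameter

The two leading eigenvectors are real and nondegenerate, so the horizontal shift multiplies each by $\pm1$. Let $\varsigma_m$ be the product of these two signs. Keeping only these eigenvectors in (12), we find

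$$
\langle s_0s_x\rangle_{m,n}=a_m+b_m\varsigma_m^{x_1}(-1)^{x_2}+O(t^{-1}e^{-ct|x_2|})
$$

for $(m,n)=(L,L)$, $(L,2L)$ and $(2L,L)$. The numbers $a_m,b_m$ do not depend on $n$.

The last two tori are transposes of each other. Compare the two formulas at the four points $x\in(L/4,L/4)+\{0,1\}^2$. Up to errors $O(t^{-1}e^{-ctL})$, we get $a_L=a_{2L}$ and $b_L=b_{2L}$, and also $b_L=0$ if $\varsigma_L=1$. Hence the limits $a,b$ exist. Using the symmetry between the two axes,

$$
\langle s_0s_x\rangle_L=a+b\,(-1)^{x_1+x_2}+O(t^{-1}e^{-ct|x|}). \tag{28}
$$

In particular, $\langle m_s^2\rangle_L\to b=b(\theta)$. The McCoy–Wu result gives $b(\pi)=M^2$.

To compare $b(\theta)$ with $b(\pi)$, choose a dyadic $L$ with $C_1\Lambda\le tL<2C_1\Lambda$, where $C_1$ is large. Let $H(\theta)$ be the correlation between the mean staggered spins of two squares of side $L/8$ at distance $L/4$. By (28), $H=b+O(\delta)$ at both fields.

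The function $H$ is a mixed second derivative of $\mathcal Z$ with respect to staggered fields in the two squares, divided by $\mathcal Z$ and by a constant times $L^4$. By (27), $|\mathcal Z|\ge\frac12|\mathcal Z(\pi)|$ on a complex disc of radius $c\delta_L$ about $\pi$. On this disc, Cauchy's estimate gives

$$
|H|\le C(\delta_LL^2)^{-2}\le Ct^{-1/2}\Lambda^{1/4}.
$$

Since $\delta/\delta_L\le C\Lambda^{-7/8}$, the Schwarz lemma yields $|H(\theta)-H(\pi)|\le Ct^{-1/2}\Lambda^{-5/8}$. As $M^2\asymp t^{-1/2}$, this proves (3). ∎

## VI. Results for the paramagnetic phase

Assume the hypothesis of part (b), so that $z\asymp\delta/\sqrt t$. Take $\ell\asymp\xi$ from Proposition 4 with $\eta_0=1/200$. We show that, on the tori $2\ell\times\ell$ and $2\ell\times2\ell$,

$$
Z_{m,n}(w)\big/Z_{m,n}(z,1,0,0,0)\to1\qquad(\delta\to0), \tag{29}
$$

uniformly in $F$.

If $z>1$, then $\ell$ is bounded. The weights $w/z$ are within $t$ of $(1,1/z,0,0,0)$, whose partition function is at least $1$. So (29) holds.

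If $z\le1$, then $z\le C\ell^{-7/4}$ and $\ln\ell\le C\Lambda$. Put $t_1=1/(\ell\sqrt{\ln\ell})$. The hypothesis gives

$$
t/t_1\le Ct^{9/7}\delta^{-4/7}\Lambda^{1/2}\le C\Lambda^{-1/7}.
$$

The polynomial $f(y)=Z_{m,n}(z,1,zy,y,zy)$ has nonnegative coefficients. Therefore

$$
|Z_{m,n}(w)-f(0)|\le f(t)-f(0)\le(t/t_1)f(t_1).
$$

By the triangle inequality, (17), (8) and (9),

$$
f(t_1)^{1/mn}\le\tfrac12\|(2z,1,0,0,0)\|+\tfrac12\|(0,1,0,2t_1,0)\|+4zt_1\le e^{p(0)}(1+C\ell^{-2}).
$$

Since $f(0)\ge e^{mnp(0)}$, we have $f(t_1)\le Cf(0)$, and (29) follows.

For small $\delta$, the antiferromagnet thus satisfies $\eta(2\ell,\ell)\le10^{-2}$. Lemma 1 gives $1-r_0\le Ce^{-cL/\xi}$ on the $L\times L$ torus. Keeping only the leading eigenvector in (12), and in the analogous formula for $\langle s_x\rangle$, proves (4) with the vertical distance in place of $|x-y|$. The symmetry between the axes completes the proof. Finally, $\langle s_x\rangle_L$ is independent of $x$, so (4) implies $\langle m_s^2\rangle_L\to0$. ∎

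## VII. Conclusion

Near $\theta=\pi$, the boundary of the Néel phase has been confined to the window

$$
\delta^{4/9}|\ln\delta|^{-1/2}\le|F_c|\le\delta^{4/9}|\ln\delta|^{4/3}.
$$

This establishes that the boundary reaches $F=0$ and that $\phi=9/4$. The value lies inside the error bar of Ref. [8], and it rules out both the central estimate $\phi=2$ and the mean-field value. Above the window, the transfer matrix has two asymptotically degenerate leading eigenvalues of opposite sign. Below it, there is one leading eigenvalue, separated by a gap of at least $c/\xi$.

The logarithms enter through the $t^2\ln t$ term of the free energy and through crude bounds on spin insertions. We do not claim that they are present in $F_c$. Nor have we shown that the window contains a single transition, or that it belongs to the Ising class, as the numerical results of Refs. [1,8] indicate at intermediate $\theta$.

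## Appendix: Proof of Lemma 3

The calculation uses the Cauchy form factors of the XX chain, whose relation to vertex operators is known [20]. We include the convergence and the bounds needed above.

**Transfer matrix.** Each diagonal has $N=2\ell$ sites, labeled by $j=x_1$. A dimer joins site $j$ of one diagonal to site $j$ or $j+1$ of the next. In a step starting at even $d$, call the sites covered by these dimers particles. For odd $d$, call the uncovered sites particles. There are $n=N/2+Q$ particles, and a monomer of charge $q=\pm1$ creates or removes one.

Both steps are diagonal in the plane-wave Slater determinants $|A\rangle$. Here $A$ is a set of $n$ momenta in $\mathbb Z+\frac{n-1}2$ modulo $N$. For even $d$, the step is the exterior power of one plus the shift, with eigenvalue $\prod_{a\in A}(1+e^{-2\pi ia/N})$. For odd $d$, taking complementary minors gives $\prod_{a\notin A}(1-e^{2\pi ia/N})$.

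Give each dimer the weight $2^{-1/2}$, which only rescales $\kappa_\ell$. Divide the eigenvalues by that of the half-filled sea $|a|<N/4$. Let $E(A)$ be $2$ plus the sum of the distances of all particles and holes, relative to that sea, from the nearer of $\pm N/4$. The normalized eigenvalues have modulus at most $e^{(C-cE)/N}$. There are $e^{O(\sqrt E)}$ states with $E(A)\le E$.

A state of bounded $E$ arises from an interval of $N/2+Q$ momenta, centered at an integer $k$, by excitations at the two ends. By the boson–fermion correspondence [21], for each $(Q,k)$ these states span the Fock space of two commuting families of oscillators $\alpha_m,\bar\alpha_m$, with $[\alpha_m,\alpha_{m'}]=m\delta_{m+m',0}$. The operator $\alpha_{-m}$ moves one momentum near the right end outward by $m$, and $\bar\alpha_{-m}$ does the same at the left end. Put

$$
L_0=\tfrac12(Q/2+k)^2+\sum_{m>0}\alpha_{-m}\alpha_m,\qquad \bar L_0=\tfrac12(Q/2-k)^2+\sum_{m>0}\bar\alpha_{-m}\bar\alpha_m .
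$$

The Euler–Maclaurin formula gives the normalized eigenvalues

$$
(\mp i)^k\exp\Big\{-\frac\pi N\big[L_0+\bar L_0+i(L_0-\bar L_0)\big]+O(N^{-2})\Big\}, \tag{A1}
$$

with the upper sign for even $d$. The total momentum is $Nk/2+L_0-\bar L_0$.

**Form factors.** Put $s(x)=\sin(\pi x/N)$. Let $|A|=n+1$ and $|B|=n$. The matrix element of particle creation at $j=0$ is a bordered determinant of plane-wave overlaps $N^{-1}[1+i\cot(\pi(b-a)/N)]$. By Cauchy's formula, it equals

$$
\mathcal F(A,B)=N^{-n-1/2}\,\frac{\prod_{a<a'}s(a-a')\prod_{b<b'}s(b-b')}{\prod_{a,b}s(a-b)} \tag{A2}
$$

up to a phase depending only on $n$. These phases cancel in the trace.

Let $f_n=|\mathcal F|$ for concentric intervals. Then $f_0=N^{-1/2}$, particle–hole symmetry gives $f_n=f_{N-1-n}$, and (A2) gives

$$
\frac{f_{n+1}f_{n-1}}{f_n^2}=1-\frac{s(1/2)^2}{s(n+1/2)^2}=1-\frac1{(2n+1)^2}+O(N^{-2}),\qquad n<N/2 .
$$

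Consequently

$$
f:=f_{N/2}=N^{-1/2}\prod_{n=1}^{N/2-1}\Big[1-\frac{s(1/2)^2}{s(n+1/2)^2}\Big]^{-n}\asymp N^{-1/4}.
$$

Moreover $f_n\le f$ for all $n$, and $f_n/f\to1$ when $n-N/2$ stays bounded.

With $E=E(A)+E(B)$, we claim that

$$
|\mathcal F(A,B)|\le Cf\exp(C\sqrt E\ln E). \tag{A3}
$$

For $E>\sqrt N$ this follows from $|\mathcal F|\le1$. Otherwise, $(A,B)$ arises from the intervals $(A_0,B_0)$ centered at $0$ by $h=O(\sqrt E)$ moves, all within distance $O(E)$ of the ends. Regard (A2) as the weight of positive charges on $A$ and negative charges on $B$. The moves add $h$ charges of each sign. Their mutual interaction is a Cauchy determinant with entries $1/s(y-y')$, and is at most $h!\,N^h$.

A charge at $y$ interacts with the background through the factor

$$
\prod_{a\in A_0\setminus\{y\}}|s(y-a)|\Big/\prod_{b\in B_0\setminus\{y\}}|s(y-b)|
$$

or its inverse. This product telescopes, since $s(x)^2=s(x-\frac12)s(x+\frac12)[1+O(x^{-2})]$ for $1\le|x|\le N/2$. If $y$ is at distance $D$ from the nearer end, the product is of order $\sqrt{(D+1)/N}$, multiplied by $N$ for $y\in A_0$ and by $1/N$ for $y\in B_0$. Each move thus contributes at most $C\sqrt E/N$, which proves (A3).

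If $E$ is bounded and the centers $k$ of $A$ and $B$ differ, the added charges at the right end are not neutral. Every term of the Cauchy determinant then contains a bounded entry, so $\mathcal F/f=O(1/N)$. Hence $k$ is conserved in the limit.

**Identification of the limit.** For bounded $E$, equal centers and $m\ne0$, consider

$$
\mathcal R(y)=\prod_{a\in A}\frac{s(y+m-a)}{s(y-a)}\prod_{b\in B}\frac{s(y-b)}{s(y+m-b)} .
$$

Its residues at $y=a$ and at $y=b-m$ are $\frac N\pi s(m)$ times

$$
\frac{\mathcal F(a\to a+m)}{\mathcal F}\qquad\text{and}\qquad-\frac{\mathcal F(b\to b-m)}{\mathcal F},
$$

respectively. After telescoping, a bounded number of factors remain. Thus $\mathcal R(N/4+y)$ converges to a rational function. This function is $1+m/(2y)+O(y^{-2})$ at infinity, because the interval underlying $A$ ends half a unit beyond that underlying $B$.

Summing the residues shows that any subsequential limit $V$ of $\mathcal F/f$ satisfies $[\alpha_m,V]=V/2$. By reflection, $[\bar\alpha_m,V]=V/2$. These relations and the limit $f_n/f\to1$ determine all matrix elements. Up to the canceling phases, $V$ raises $Q$ by one and acts on the oscillators as

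$$
\exp\Big(\sum_{m>0}\frac{\alpha_{-m}+\bar\alpha_{-m}}{2m}\Big)\exp\Big(-\sum_{m>0}\frac{\alpha_m+\bar\alpha_m}{2m}\Big).
$$

**The trace.** For separated $\tau_i$, the eigenvalue bound and (A3) dominate the sum over intermediate states. This gives the domination stated in the lemma and justifies the limit term by term. The factors $(\mp i)^k$ and the phases due to $Nk/2$ cancel around the torus. Between consecutive monomers, (A1) gives the propagator

$$
\exp\big[-2\pi\,\Delta\tau\,(L_0+\bar L_0)+2\pi i\,\Delta u\,(L_0-\bar L_0)\big].
$$

By Wick's theorem, the oscillator trace is $\exp[-\sum_{i<j}q_iq_j\Phi_1(x_i-x_j)]$, up to an overall constant and a constant factor per monomer. Here $\Phi_1$ is the periodization of $-\frac12\ln|1-e^{-2\pi|\tau|+2\pi iu}|$ along $(-\frac14,\frac14)$. It is the part of $\Phi$ with nonzero wave number in the $u$ direction.

Taking $\tau_i\in[0,\frac14)$, the zero modes contribute

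$$
\exp\Big(-\frac\pi2\int Q^2d\tau\Big)\sum_k\exp\Big[-\frac\pi2k^2-2\pi ik\Big(\sum_iq_iu_i+\frac{Q(0)}4\Big)\Big].
$$

The term $\frac\pi2\int(Q-\bar Q)^2d\tau$ supplies the remaining modes of $\Phi$, again up to a constant per monomer. The term $\frac\pi8\bar Q^2$ equals $2\pi P_\tau^2$. Poisson summation turns the sum over $k$ into $\sqrt2\sum e^{-2\pi P_u^2}$, with $P_u\in\sum q_iu_i+Q(0)/4+\mathbb Z$. The result is (15), with $\kappa_\ell$ a constant multiple of $f$. The case without monomers fixes $c_0$. ∎
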